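\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\p}{\partial}

\title[MILNOR NUMBER AND MIXED NEWTON NUMBER]{ON COMPLETE INTERSECTIONS WHOSE MILNOR NUMBER IS THE MIXED NEWTON NUMBER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a necessary and sufficient condition for the Milnor number of an isolated complete intersection singularity to equal its mixed Newton number. Families with this minimal Milnor number are shown to be topologically trivial, over the real as well as the complex numbers.
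\end{abstract}
\maketitle

Let $f=(f_1,\dots,f_r)\colon(\C^n,0)\to(\C^r,0)$ define an isolated complete intersection singularity (ICIS) with Milnor number $\mu(f)$. For $r=1$, Kouchnirenko \cite{K} bounded $\mu(f)$ from below by the Newton number and proved that non-degenerate germs attain the bound. Some degenerate germs attain it too, which raises the problem of describing the case of equality. Wall \cite{W} found another sufficient condition, Greuel and Nguyen \cite{GN} treated plane curves, and Mondal \cite{Mo} solved the problem for hypersurfaces by means of the initial forms of the partial derivatives. His work also covers $r=n$.

For $1<r<n$ the lower bound is the mixed Newton number of the Newton polyhedra of $f_1,\dots,f_r$. Equality was proved under various non-degeneracy conditions by Oka \cite{O}, Bivi\`a-Ausina \cite{B} and T.~T. Nguyen \cite{N}. These conditions are not necessary (Example \ref{ex2}), and to our knowledge no characterization was known. The method used for hypersurfaces depends on $\mu$ being a single intersection multiplicity. In higher codimension the algebraic formulas for $\mu$, that of L\^e--Greuel (see \cite{L}) and the recent one of Morgado--Seade \cite{MS}, are alternating sums.

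In this paper we solve the problem in every codimension (Theorem \ref{main}). The answer is a finite list of conditions on the partial derivatives of the Cayley function $y_1f_1+\dots+y_rf_r$. First we interpret these derivatives as sections of two vector bundles on one toric manifold. Necessity then follows by computing one Euler number in both bundles, and sufficiency by deforming the equations one at a time. The second argument also gives an equisingularity theorem (Theorem \ref{triv}).

\begin{notation}
Throughout, $n\ge2$ and $1\le r\le n$. We put $X_f=f^{-1}(0)$, and $e_1,\dots,e_r$ is the standard basis of $\C^r$. For non-negative functions, $\varphi\lesssim\psi$ means $\varphi\le C\psi$ for a constant $C$, $\varphi\sim\psi$ means that this holds in both directions, and $\varphi\ll\psi$ means $\varphi/\psi\to0$. The Euler characteristic $\chi$ is taken with compact supports.
\end{notation}

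\section{Newton polyhedra, main results}

Fix a tuple $\Gamma=(\Gamma_1,\dots,\Gamma_r)$ of convenient Newton polyhedra in $\R^n_+$. Thus each $\Gamma_j$ has integral vertices, satisfies $\Gamma_j+\R^n_+=\Gamma_j$, meets every coordinate axis and does not contain $0$. Let $\fa_j$ be the ideal of germs whose support lies in $\Gamma_j$, and let $\fa=\fa_1\times\dots\times\fa_r$. An element of $\fa$ may have Newton polyhedra smaller than the $\Gamma_j$.

A germ $f$ is \emph{non-degenerate} in the sense of Khovanskii if, for each positive weight vector, the initial forms of $f_1,\dots,f_r$ have independent differentials at all their common zeros in $(\C^*)^n$. The \emph{mixed Newton number} $\nu(\Gamma)$ is an alternating sum of mixed covolumes \cite{B,N}. We use only that it is the Milnor number of the non-degenerate germs with Newton polyhedra $\Gamma$.

Write $x=(x_1,\dots,x_{n+r})=(z_1,\dots,z_n,y_1,\dots,y_r)$ and
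$$
\Phi_f(x)=y_1f_1(z)+\dots+y_rf_r(z).
$$
Let $\M$ be the set of all monomials $y_jz^\alpha$ with $\alpha\in\Gamma_j\cap\Z^n$, and put
$$
\M_k=\{m/x_k:\ m\in\M,\ x_k\text{ divides }m\},\qquad 1\le k\le n+r.
$$
For $f\in\fa$, the derivative $\p_k\Phi_f=\p\Phi_f/\p x_k$ is a series in the monomials of $\M_k$. A \emph{weight} will be a vector $\omega\in\Z^{n+r}$ with $\omega_1,\dots,\omega_n>0$. Let $d_k(\omega)$ be the least $\omega$-degree of a monomial of $\M_k$, and let $(\p_k\Phi_f)_\omega$ be the sum of the terms of $\p_k\Phi_f$ of $\omega$-degree $d_k(\omega)$. This polynomial may be zero.

\begin{defn}
A germ $f\in\fa$ is \emph{$\Gamma$-regular} if, for every weight $\omega$, the system
\begin{equation}\label{system}
(\p_1\Phi_f)_\omega=\dots=(\p_{n+r}\Phi_f)_\omega=0
\end{equation}
has no solution in $(\C^*)^{n+r}$.
\end{defn}

Only finitely many different systems occur, and they involve finitely many coefficients of $f$. Our results are the following.

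\begin{thm}\label{main}
A germ $f\in\fa$ defines an ICIS with $\mu(f)=\nu(\Gamma)$ if and only if it is $\Gamma$-regular.
\end{thm}

\begin{thm}\label{triv}
Let $F_t\in\fa$, $t\in(\C,0)$, be a holomorphic family such that $F_0$ defines an ICIS with $\mu(F_0)=\nu(\Gamma)$.
\begin{enumerate}
\item[(i)] The family of pairs $(\C^n,X_{F_t})$ is topologically trivial.
\item[(ii)] If $F$ has real coefficients, the family $(\R^n,X_{F_t}\cap\R^n)$, $t\in(\R,0)$, is topologically trivial.
\item[(iii)] If $r<n$, the links of the $X_{F_t}$ are contactomorphic for small $t$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{triv} applies to every $\mu$-constant family whose members for $t\ne0$ are convenient and non-degenerate, whatever $F_0$ may be. For non-degenerate families of hypersurfaces, (i) is due to Abderrahmane \cite{A}, and Leyton-\'Alvarez, Mourtada and Spivakovsky \cite{LMS} obtained a simultaneous embedded resolution. Complete intersections with fixed Newton polyhedra are treated in \cite{N}. For complex $\mu$-constant families without any Newton condition, see \cite{Pa} when $n-r\neq2$ and \cite{OAI} for surfaces in $\C^3$.
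\end{rem}

\begin{rem}
Convenience is no real restriction. Suppose that arbitrary polyhedra $\Gamma_j$ support some ICIS, and let $\nu$ be the least Milnor number that occurs. There is a $k$ such that every ICIS in $\C^n$ with $\mu\le\nu$ is $k$-determined. Enlarge each $\Gamma_j$ by the exponents of $z_1^N,\dots,z_n^N$. For large $N$ this adds no lattice point of degree at most $k$, so the least Milnor number is still $\nu$. Both theorems then apply to the enlarged polyhedra.
\end{rem}

\section{Criteria for $\Gamma$-regularity}

Choose an integer $K$ larger than the degrees of the minimal monomial generators of all the $\fa_j$. Let $V_k$ be the span of the monomials of $\M_k$ of degree at most $K$ in $z$. Put
$$
V=V_1\oplus\dots\oplus V_{n+r},\qquad A_j=V_{n+j}\subset\fa_j,\qquad A=A_1\oplus\dots\oplus A_r .
$$
For $a\in A$ the gradient $\nabla\Phi_a$ belongs to $V$. A general element of $V$ is not a gradient. Note that $A_j$ contains $z_l^{K-1}$ and $z_l^{K-1}z_i$ for all $i,l$. Hence $A_j$ realizes every $1$-jet at every point $z\neq0$. Moreover $y_jA_j\subset V_i$ for $i\le n$.

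The sets $\M$, $\M_k$ and $\{z_1,\dots,z_n\}$ define monomial linear systems on $\C^n\times\PP^{r-1}$. By convenience their base loci lie in $\{0\}\times\PP^{r-1}$. Fix a smooth toric modification
$$
\pi\colon P\to\C^n\times\PP^{r-1}
$$
which is an isomorphism over $z\ne0$ and makes all the base ideals invertible. The manifold $P$ has dimension $n+r-1$, and $E=\pi^{-1}(\{0\}\times\PP^{r-1})$ is a compact divisor with simple normal crossings. The remaining toric divisors are the strict transforms $D_k$ of $\{x_k=0\}$, where $D_{n+1}=\emptyset$ if $r=1$. The monomials of $\M$ generate a line bundle $H$ on $P$, and those of $\M_k$ generate a line bundle $L_k$. The sections $\Phi_a$, $a\in A$, suffice to generate $H$, and $V_k$ generates $L_k$.

Fix $f\in\fa$. For $v\in V$ we have, near $E$, a section
$$
\sigma_v=(\p_k\Phi_f+v_k)_{k}\quad\text{of}\quad L_1\oplus\dots\oplus L_{n+r}.
$$
Let $N_k(x)$ be the sum of the absolute values of the monomials spanning $V_k$.

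\begin{lem}\label{criterion}
The following are equivalent.
\begin{enumerate}
\item[(i)] $f$ is $\Gamma$-regular.
\item[(ii)] $\sigma_0$ has no zero on $E$.
\item[(iii)] There are $c,\varepsilon>0$ such that
\begin{equation}\label{ineq}
\max_k\frac{|\p_k\Phi_f(z,y)|}{N_k(z,y)}\ge c\qquad\text{for }0<|z|\le\varepsilon,\ y\ne0.
\end{equation}
\end{enumerate}
In this case \eqref{ineq} holds, with uniform constants, for all elements of $\fa$ that are sufficiently close to $f$ on a fixed neighbourhood of $0$.
\end{lem}

\begin{proof}
The torus orbits $O\subset E$ are those whose cone contains the class of a weight $\omega$ in its relative interior. A monomial of $\M_k$, seen as a section of $L_k$, is nowhere zero on $O$ if its $\omega$-degree is $d_k(\omega)$, and vanishes on $O$ otherwise. The map $x\mapsto\lim_{\lambda\to0}\lambda^\omega x$ sends $(\C^*)^{n+r}$ onto $O$, and $\sigma_0$ vanishes at the image of $x$ exactly when $x$ solves \eqref{system}. This proves (i)$\Leftrightarrow$(ii).

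The left side of \eqref{ineq} is the norm of $\sigma_0$ for a continuous norm on $\bigoplus L_k$. Since $E$ is compact and $P\setminus E$ is dense, the other assertions follow.
\end{proof}

Outside $E$, a zero of $\sigma_0$ is a pair $(z,y)$ with $f(z)=0$ and $\sum y_j\,df_j(z)=0$. In particular a $\Gamma$-regular germ defines an ICIS.

We turn to the second bundle. Multiplication by $x_k$ maps $\M_k$ into $\M$, and so gives a morphism $L_k\to H(-D_k)$ which is an isomorphism outside $E$. Let $\tau_v$ be the image of $\sigma_v$ in
$$
\J=\bigoplus_{k=1}^{n+r}H(-D_k).
$$

\begin{lem}\label{jets}
The bundle $\J$ is isomorphic to the bundle of $1$-jets of $H$ logarithmic along $E$. For $v=\nabla\Phi_a$, the section $\tau_v$ corresponds to the jet of $\Phi_{f+a}$.
\end{lem}

\begin{proof}
Take a toric chart with coordinates $\xi_1,\dots,\xi_{n+r-1}$ in which $E=\{\xi_1\cdots\xi_h=0\}$, and a monomial $m\in\M$ generating $H$ there. The logarithmic jet of a local section $\Phi=m\varphi(\xi)$ is
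\begin{equation}\label{jet}
\Big(\varphi,\ \big(\xi_l\,\p\varphi/\p\xi_l\big)_{l\le h},\ \big(\p\varphi/\p\xi_l\big)_{l>h}\Big).
\end{equation}
The monomials $m,\xi_1,\dots,\xi_{n+r-1}$ form a basis of the character lattice of $(\C^*)^{n+r}$. Hence the functions $m^{-1}x_k\p_k\Phi$ are obtained from $\varphi$ and the $\xi_l\,\p\varphi/\p\xi_l$ by a matrix in $GL_{n+r}(\Z)$.

For $l>h$ the divisor $\{\xi_l=0\}$ is some $D_k$. The exponent of $x_k$ in a monomial is its order along $D_k$, so $m^{-1}x_k\p_k\Phi=\xi_l\,\p\varphi/\p\xi_l$. In the generator $m\xi_l$ of $H(-D_k)$, this component becomes $\p\varphi/\p\xi_l$. These rows of the matrix are unit vectors, so the complementary block of size $h+1$ is invertible. Thus $(x_k\p_k\Phi)_k$, as a section of $\J$, is obtained from \eqref{jet} by an invertible holomorphic matrix independent of $\Phi$.
\end{proof}

Consequently $\tau_{\nabla\Phi_a}$ vanishes at $p\in E$ exactly when the restriction of $\Phi_{f+a}$ to the stratum of $E$ through $p$ has a singular zero at $p$. Such zeros can occur in codimension one in $A$. The situation in $V$ is different.

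\begin{lem}\label{codim}
The algebraic set $W=\{v\in V:\tau_v\text{ has a zero on }E\}$ has codimension at least two in $V$.
\end{lem}

\begin{proof}
It suffices to consider zeros on one orbit $O\subset E$, given by a weight $\omega$. Let $\mathcal F$ be the set of monomials of $\M$ of least $\omega$-degree, and let $S$ be the set of indices of the variables occurring in $\mathcal F$. It contains the index of a $y$-variable and, as $0\notin\Gamma_j$, that of a $z$-variable. Therefore the $\omega$-degree and the total degree in $y$ are independent linear forms on $\R^S$. Both are constant on $\mathcal F$. So the image $O'$ of the map from $O$ to projective space defined by $\mathcal F$ has dimension at most $|S|-2$.

Let $k\in S$. Some monomial of $\mathcal F$ vanishes on $D_k$ and nowhere on $O$, so $D_k\cap O=\emptyset$. On $O$, the $k$-th component of $\tau_v$ is thus a linear combination of the monomials of $\mathcal F$ divisible by $x_k$. Its coefficients can be prescribed arbitrarily by the choice of $v_k$. The vanishing of these $|S|$ components at a point of $O$ depends only on the image of the point in $O'$, and imposes $|S|$ independent affine conditions on $v$. The lemma follows by counting dimensions.
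\end{proof}

\section{Proof of Theorem \ref{main}}

We shall need three known results.

\begin{thm}[Oka \cite{O}, Bivi\`a-Ausina \cite{B}, Nguyen \cite{N}]\label{oka}
A non-degenerate germ with convenient Newton polyhedra $\Gamma$ defines an ICIS with Milnor number $\nu(\Gamma)$.
\end{thm}

\begin{thm}[Conservation of the Milnor number, see \cite{L}]\label{conservation}
Let $f$ define an ICIS. Let $\rho\ge0$ be a real analytic germ with $\rho^{-1}(0)=\{0\}$, and let $B=\{\rho\le\eta\}$ with $\eta>0$ small. If $s$ is a sufficiently close member of a holomorphic deformation of $f$, then $X_s\cap B$ has finitely many singular points, has reduced homology only in degree $n-r$, and
$$
\mu(f)=\sum_{p\in X_s\cap B}\mu(s,p)+\operatorname{rank}\widetilde H_{n-r}(X_s\cap B).
$$
\end{thm}

For any $f\in\fa$ and general $a\in A$, the germ $f+a$ is non-degenerate with Newton polyhedra $\Gamma$, by Sard's theorem. The two theorems therefore give
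\begin{equation}\label{lower}
\mu(f)\ge\nu(\Gamma)\quad\text{for every ICIS }f\in\fa .
\end{equation}

\begin{thm}[Index formula, see \cite{Sa,Sc}]\label{index}
Let $E$ be a divisor with simple normal crossings in a complex manifold $M$, and let $\psi$ be a holomorphic function on $M$. Regard $d\psi$ as a section of $\Omega^1_M(\log E)$, and let $Z$ be a compact open subset of its zero set on which $\psi=c$. Then the local Euler number of $d\psi$ along $Z$ is
$$
(-1)^{\dim M}\int_Z\big(\mathbf 1_{M\setminus E}(p)-\chi(\mathbf F_p\setminus E)\big)\,d\chi(p),
$$
where $\mathbf F_p$ is the Milnor fibre of $\psi-c$ at $p$.
\end{thm}

This is the formula for the intersection of the graph of $d\psi$ with the characteristic cycle of $\mathbf 1_{M\setminus E}$. Up to sign, that cycle is the sum of the conormal bundles of $M$ and of all intersections of components of $E$. Equivalently, it is the inverse image of the zero section under $T^*M\to T^*M(\log E)$.

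\subsection*{Sufficiency}
Put
$$
\rho_j(z)=\sum_{z^\alpha\in A_j}|z^\alpha|^2 .
$$
Control functions of this kind were applied to $\mu$-constant families of hypersurfaces in \cite{A}. The next lemma adapts the curve selection argument of \cite{P} and \cite{A}.

\begin{lem}\label{control}
Let $s\in\fa$ be $\Gamma$-regular, let $g\in\fa_j$, and put $s^t=s+tg\,e_j$. For all $(z,t)$ near $(0,0)$ with $z\neq0$ and $s^t(z)=0$, the covectors $ds^t_1,\dots,ds^t_r,\p\rho_j$ are linearly independent at $z$. In particular $\mu(s^t)=\mu(s)$ for small $t$.
\end{lem}

\begin{proof}
By Lemma \ref{criterion}, inequality \eqref{ineq} holds uniformly for the $s^t$, so the $ds^t_l$ are independent. If the assertion is false, the curve selection lemma gives a real analytic curve $(z(\lambda),t(\lambda))$ starting at $(0,0)$, and vectors $y(\lambda)\in\C^r$, such that for $\lambda>0$
\begin{equation}\label{curve}
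z\ne0,\qquad s^t(z)=0,\qquad \p\rho_j=\sum_l y_l\,ds^t_l .
\end{equation}
Differentiating $s^t(z)=0$ along the curve gives $\sum_ly_l\,ds_l^t(z')=-y_jg(z)t'$. Hence
$$
\frac{d\rho_j}{d\lambda}=2\operatorname{Re}\p\rho_j(z')=-2\operatorname{Re}\big(y_jg(z)t'\big).
$$
Now $\rho_j\lesssim\lambda\,|d\rho_j/d\lambda|$ by analyticity, and $|g|\lesssim\rho_j^{1/2}$ because $g\in\fa_j$. It follows that $\rho_j^{1/2}\lesssim\lambda|y_j|$, and in particular $y\neq0$. For $i\le n$ we obtain from \eqref{curve}
$$
|\p_i\Phi_{s^t}|=\Big|\frac{\p\rho_j}{\p z_i}\Big|
\le\rho_j^{1/2}\sum_{z^\alpha\in A_j}\Big|\frac{\p z^\alpha}{\p z_i}\Big|
\lesssim\lambda\,N_i(z,y).
$$
The remaining derivatives $\p_{n+l}\Phi_{s^t}=s_l^t$ vanish on the curve. This contradicts \eqref{ineq} as $\lambda\to0$.

For small $\eta$ and $t$, the set $X_{s^t}\cap\{\rho_j\le\eta\}$ is therefore smooth outside $0$, and $\rho_j$ has no critical point on its smooth part away from $0$. So this set is contractible, and Theorem \ref{conservation} gives $\mu(s^t)=\mu(s)$.
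\end{proof}

Let $f$ be $\Gamma$-regular. By Lemma \ref{criterion} there are open balls $U_j\subset A_j$ about $0$ such that $f+a$ is $\Gamma$-regular for all $a\in U=U_1\times\dots\times U_r$. By Lemma \ref{control}, $\mu(f+a)$ is constant on every segment in $U$ along which only one component of $a$ varies. It is thus constant on $U$. Taking $a$ general and using Theorem \ref{oka}, we get $\mu(f)=\nu(\Gamma)$.

\subsection*{Necessity}
Assume that $f$ defines an ICIS with $\mu(f)=\nu(\Gamma)$. Let $B$ be a closed Milnor ball for $f$, and put $P_B=\pi^{-1}(B\times\PP^{r-1})$. As in \cite{A}, the lower bound forces every small perturbation within $\Gamma$ to preserve the Milnor number. Indeed, \eqref{lower} and Theorem \ref{conservation} show that for all small $a\in A$
\begin{equation}\label{acyclic}
X_{f+a}\cap B\text{ is smooth outside }0,\qquad \chi(X_{f+a}\cap B)=1 .
\end{equation}
Moreover $X_{f+a}$ is transverse to $\p B$.

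Choose a general $g\in A$ and put $\gamma=\nabla\Phi_g$. Since the $\Phi_a$ generate $H$, Sard's theorem and Lemma \ref{jets} allow us to assume that $g_1\ne0$, that $\Phi_g$ vanishes transversally on every stratum of $E$, and that $\gamma\notin W$. The line $\C\gamma$ then meets $W$ in a finite set. Take a closed disc $T=\{|t|\le\delta\}$ so small that $t\gamma\notin W$ for $|t|=\delta$, and that \eqref{acyclic} and the transversality to $\p B$ hold for all $a$ near $Tg$.

For $v\in V$, consider the section
\begin{equation}\label{section}
(p,t)\longmapsto\tau_{v+t\gamma}(p)
\end{equation}
of $\J$ over the compact manifold with corners $P_B\times T$. The rank of $\J$ and the complex dimension of $P_B\times T$ both equal $n+r$. For $v=0$ the section has no zero outside $E\times T$, by \eqref{acyclic}, and none with $|t|=\delta$. Hence, for all $v$ near $0$, it has no zero on the boundary, and its relative Euler number $\mathbf e$ does not depend on $v$.

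\begin{lem}\label{zero}
We have $\mathbf e=0$.
\end{lem}

\begin{proof}
Take $v=\nabla\Phi_a$ with $a\in A$ small and general. By Sard's theorem, $\Phi_{f+a}$ and $\Phi_g$ have independent differentials on each stratum of $E$ at their common zeros. By \eqref{acyclic} all zeros of \eqref{section} lie over $E$, so by Lemma \ref{jets} they avoid $\{\Phi_g=0\}$.

Outside $\{\Phi_g=0\}$ we trivialize $H$ by $\Phi_g$ and put $\psi=-\Phi_{f+a}/\Phi_g$. The section \eqref{section} becomes the section $(t-\psi,-d\psi)$ of $\mathcal O\oplus\Omega^1_P(\log E)$. Thus $\mathbf e$ is the sum of the local Euler numbers of $d\psi$ along the compact sets
$$
Z_c=\{\psi=c,\ d\psi=0\}\subset E,\qquad |c|<\delta .
$$
Only finitely many $Z_c$ are non-empty, because $\psi$ is locally constant on its critical locus in each stratum.

Let $Y_t=\{\Phi_{f+a+tg}=0\}\subset P_B$. The projection of $\bigcup_tY_t\times\{t\}$ to $T$ is proper. Away from the $Z_c$ it is a submersion on the strata defined by $E$. It is also a submersion on the boundary lying over $\p B$: at points over $X_{f+a+tg}$ this follows from transversality to $\p B$, and at the other points it suffices to vary $y$. Hence, for $c'\neq c$ close to $c$,
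$$
\chi(Y_c\setminus E)-\chi(Y_{c'}\setminus E)
=\int_{Z_c}\big(\mathbf 1_{P\setminus E}(p)-\chi(\mathbf F_p\setminus E)\big)\,d\chi(p).
$$
On the other hand, the fibre of $Y_t\setminus E\to B\setminus\{0\}$ is $\PP^{r-1}$ over $X_{f+a+tg}$ and is a hyperplane of $\PP^{r-1}$ elsewhere. By \eqref{acyclic},
$$
\chi(Y_t\setminus E)=(r-1)\,\chi(B\setminus\{0\})+\chi(X_{f+a+tg}\cap B)-1=0
$$
for every $t\in T$. Theorem \ref{index} now shows that each $Z_c$ contributes zero.
\end{proof}

The last step produces a zero outside $E$ by perturbing a zero on $E$. This is the device used for the equality case of Bernstein's theorem (see \cite{Mo}).

\begin{lem}\label{positive}
If $\sigma_0$ has a zero on $E$, then $\mathbf e>0$.
\end{lem}

\begin{proof}
Let $P^\circ$ be the interior of $P_B$. Since $V$ generates $\bigoplus L_k$, the set
$$
I=\{(p,t,v)\in P^\circ\times\C\times V:\ \sigma_{v+t\gamma}(p)=0\}
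$$
is an affine bundle over $P^\circ\times\C$. So it is a connected manifold of dimension $\dim V$. The projection $q\colon I\to V$ is a local isomorphism at $(p,t,v)$ exactly when $(p,t)$ is a non-degenerate zero of the section $(p,t)\mapsto\sigma_{v+t\gamma}(p)$.

We claim that such a point exists, with $v$ not necessarily small. Choose $z^0\neq0$ in the interior of $B$ with $g_1(z^0)\ne0$. Work at $p=(z^0,[e_1])$, in the coordinates $\zeta=z-z^0$ and $y_2,\dots,y_r$, with $y_1=1$. By the choice of $K$, we can select $v$ so that the components of $\sigma_v$ agree to first order at $p$ with
$$
(y_2,\dots,y_r,\ \zeta_r,\dots,\zeta_n;\ \ 0,\ \zeta_1,\dots,\zeta_{r-1}).
$$
The components other than the $(n+1)$-st form a coordinate system at $p$. The $(n+1)$-st component of $\sigma_{v+t\gamma}$ has differential $g_1(z^0)\,dt$ at $(p,0)$. This proves the claim.

As $I$ is connected, $q$ is a local isomorphism on a dense open subset of $I$. By hypothesis $I$ contains a point $(p_0,0,0)$. Therefore every neighbourhood of $0$ in $V$ contains a non-empty open set of vectors $v$ for which $\sigma_{v+t\gamma}$ has a zero in the interior of $P_B\times T$. By Lemma \ref{codim}, $W+\C\gamma$ lies in a proper algebraic subset of $V$. So we can choose such a $v$ which lies outside $W+\C\gamma$ and is a regular value of $q$.

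For this $v$, the section \eqref{section} has no zero over $E$, and outside $E$ it is identified with $\sigma_{v+t\gamma}$. Thus it is a holomorphic section whose zeros are all non-degenerate, and it has at least one. Each zero contributes $+1$ to $\mathbf e$.
\end{proof}

By Lemmas \ref{zero} and \ref{positive}, $\sigma_0$ has no zero on $E$. So $f$ is $\Gamma$-regular by Lemma \ref{criterion}, and Theorem \ref{main} is proved.

\section{Proof of Theorem \ref{triv}}

By Theorem \ref{main}, $F_0$ is $\Gamma$-regular. For $\theta\in[0,1]^r$ put
$$
F_{t,\theta}=F_0+\sum_j\theta_j\,(F_t-F_0)_j\,e_j .
$$
By Lemma \ref{criterion}, these germs are $\Gamma$-regular for small $t$, and their zero sets are smooth in a fixed punctured ball. We join $F_0$ to $F_t$ by raising $\theta_1,\dots,\theta_r$ from $0$ to $1$ in turn. Lemma \ref{control} applies at every point of this path.

The monomials of $A_j$ define an immersion outside the origin. The contact link can therefore be computed on the small levels of $\rho_j$ \cite{CNP}. By Lemma \ref{control} and Gray's stability theorem, it is locally constant along the path. This proves (iii).

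Now let $\K=\C$ or $\R$, and take balls and zero sets in $\K^n$. Write $X_t=X_{F_t}$. Fix a small Milnor ball $B$ of $X_0$, and let $t$ be so small that all the $X_{F_{t,\theta}}$ are transverse to $\p B$. Near any point of the $j$-th segment of the path, Lemma \ref{control} and a partition of unity give a lift of $\p/\p\theta_j$ on $B\setminus\{0\}$. This lift is tangent to the family of zero sets, to $\p B$, and, near the origin, to the levels of $\rho_j$. Its flow extends continuously to the origin. Hence $(B,X_t\cap B)$ is homeomorphic to $(B,X_0\cap B)$ by a map fixing $0$. In particular this pair is a cone with vertex $0$ over its boundary.

We pass from this to triviality by the Alexander trick, as in \cite{T,Ki}. Choose small radii $\varepsilon_k\downarrow0$, with balls $B_k$, and numbers $\delta_k\downarrow0$ such that for $|t|\le\delta_k$:
\begin{enumerate}
\item[(a)] $X_t$ is transverse to all spheres of radius between $\varepsilon_k$ and $\varepsilon_0$;
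\item[(b)] $(B_k,X_t\cap B_k)$ is a cone with vertex $0$ over its boundary.
\end{enumerate}
We may also assume that the Whitney conditions hold along the $t$-axis for $0<|t|\le\delta_0$. On the union of the regions in (a), choose a smooth connection preserving $|z|$ and the family $X_t$. Transport along the segment from $0$ to $t$ gives a diffeomorphism $\kappa_t$, defined on $\varepsilon_k\le|z|\le\varepsilon_0$ when $|t|\le\delta_k$.

For $0<|t|\le\delta_k$, let $\mathcal H^k_t$ be the space of homeomorphisms
$$
(B_0,X_0\cap B_0)\to(B_0,X_t\cap B_0)
$$
which fix $0$ and equal $\kappa_t$ on $|z|\ge\varepsilon_k$. It is non-empty by (b). The Thom--Mather isotopy theorem, followed by a conical correction of the boundary values, gives continuous local sections in $t$. So $\mathcal H^k$ is a principal bundle. Its group consists of the homeomorphisms of a cone pair that fix the vertex and the boundary pointwise, and this group is contractible by the Alexander trick.

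Choose a section of $\mathcal H^k$ over $|t|=\delta_k$ for each $k$. Since $\mathcal H^{k+1}_t\subset\mathcal H^k_t$, these sections extend to a continuous family $h_t$ with $h_t\in\mathcal H_t^k$ for $\delta_{k+1}\le|t|\le\delta_k$. For $0<|t|\le\delta_k$, the map $h_t$ preserves $B_k$ and equals $\kappa_t$ outside it. Thus $h_t$ tends uniformly to the identity as $t\to0$, and $(z,t)\mapsto(h_t(z),t)$ is the required trivialization. This proves (i) and (ii).

\medskip
Two examples illustrate the criterion.

\begin{example}\label{ex2}
Let $\Gamma$ consist of the Newton polyhedra of
$$
f_1=z_1^2+z_2^2-z_3^4,\qquad f_2=z_3^2(z_1^2+2z_1z_2-z_3^4)+z_1^6+2z_2^6 .
$$
For the weight vector $(2,3,1)$ the initial forms share the factor $z_1^2-z_3^4$, so $f$ is degenerate. We check that it is $\Gamma$-regular.

Put $u=\max(|z_1|,|z_2|)$, and consider a sequence $z\to0$ on which $|f_j|\ll N_{3+j}$ for $j=1,2$. Then $|z_3|^2\lesssim u$, so that $N_4\sim u^2$ and $N_5\sim u^2|z_3|^2+u^6$. Each of $uN_1$, $uN_2$ and $|z_3|N_3$ is $\lesssim|y_1|N_4+|y_2|N_5$. To obtain \eqref{ineq}, it is therefore enough to see that every limit of the matrix with rows
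$$
N_{3+j}^{-1}\,(u\,\p_1f_j,\ u\,\p_2f_j,\ z_3\,\p_3f_j)
$$
has rank two. If $u^2\ll|z_3|$, the limit points of $[z_1:z_2:z_3^2]$ are among $[1:0:\pm1]$ and $[1:2:\pm\sqrt5]$, and there the first two columns are independent. If $|z_3|\lesssim u^2$, the limit points of $z_2/z_1$ are $\pm\sqrt{-1}$, which forces $|z_3|\sim u^2$. Then the first row has a non-zero limit with last entry zero, while the last entry of the second row stays away from zero.

Theorem \ref{main} now gives $\mu(f)=\nu(\Gamma)=37$.
\end{example}

\begin{example}
Consider Henry's family (see \cite{BG})
$$
F_t=(z_1z_2-tz_3,\ z_1^{15}+z_2^{10}+z_3^6),
$$
which is weighted homogeneous of degrees $(d_1,d_2)=(5,30)$ for $w=(2,3,5)$. Let $\Gamma_j$ be the Newton polyhedron of the monomials of $w$-degree at least $d_j$. With $\|z\|=\max|z_i|^{1/w_i}$ we have $N_{3+j}\lesssim\|z\|^{d_j}$ and $N_i\lesssim\sum_j|y_j|\,\|z\|^{d_j-w_i}$. Since $F_0$ defines an ICIS, homogeneity and the compactness of $\{\|z\|=1\}$ give \eqref{ineq}.

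So $F_0$ is $\Gamma$-regular, although its first component has a non-isolated singularity. A general linear combination of its components has Milnor number $5$, whereas for $t\ne0$ it has Milnor number $0$. Thus $\Gamma$-regularity cannot be tested by applying the hypersurface criterion to the components or to their general combination. Finally, $X_{F_t}$ has multiplicity $12$ for $t=0$ and $10$ for $t\ne0$, so equimultiplicity cannot be added to Theorem \ref{triv} when $r\ge2$.
\end{example}

\end{document}
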